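\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\dv}{\mathrm{div}}

\begin{document}

\title{Boundary to CSG conversion of curved solids by adjoint surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14P10, 14Q30, 14H20, 68U07}
\keywords{Constructive solid geometry, separating half-space, quadric, adjoint ideal}

\begin{abstract}
We consider the separation problem of Shapiro and Vossler: which half-spaces must be added to those bounding a curved solid in order to write the solid as a Boolean expression? Suppose that the faces lie on surfaces of degree at most $d\geqslant 2$ and contain only nonsingular or ordinary multiple points of these surfaces. We prove that half-spaces of degree at most $2d-3$ suffice, with no restriction on the edges, the vertices or the tangencies between faces. In particular, planes suffice for every solid bounded by quadrics. We also show that degree $d-1$ can be necessary. The additional half-spaces are bounded by planes and by adjoint surfaces of the intersection curves.
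\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A solid can be stored as a list of faces, or as a Boolean expression in half-spaces. These are the boundary representation and the constructive solid geometry (CSG) representation \cite{Req80}, and passing from the first to the second is a basic problem of solid modeling. For a polyhedron, the planes of the faces are enough, and only the length of the expression is at issue \cite{PY90}. For a curved solid, a point inside and a point outside may lie on the same side of every bounding surface. One then needs further half-spaces, called \emph{separators}, which contribute nothing to the boundary.

Shapiro and Vossler \cite{SV91,SV93} identified the choice of separators as a central difficulty of the conversion and raised the question of their degree. They treated solids with planar edges by linear separators and left the case of nonplanar edges open. That case is already present for two intersecting cylinders. See \cite{BC04} for later work on conversion algorithms. The general tool available is cylindrical decomposition combined with Thom's lemma \cite[Chapter 5]{BPR06}. Starting from surfaces of degree $d$, it produces separators of degree $O(d^2)$ after one projection and $O(d^4)$ after two.

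\medskip
In this article, a \emph{solid} is a compact semialgebraic set $\Omega\subset\RR^3$ equal to the closure of its interior. A \emph{boundary representation} consists of pairwise coprime real polynomials $f_1,\dots,f_s$ of degrees $d_1,\dots,d_s$ and closed sets $F_i\subset V(f_i)$, the \emph{faces}, such that
$$\partial\Omega=F_1\cup\dots\cup F_s .$$
Let $\Phi$ be a finite set of nonzero real polynomials. A \emph{cell} is a set obtained by prescribing a strict sign for each $f_i$ and each member of $\Phi$. We call $\Phi$ \emph{sufficient} if every cell is contained in $\Omega$ or disjoint from it. In that case $\Omega$ is the closure of a union of cells, and this is a regularized CSG representation.

Two conditions on the faces enter our bound.
\begin{itemize}
\item A real zero $o$ of $f$ is \emph{ordinary} if the lowest-degree form of $f$ at $o$ has nonzero gradient at each of its nonzero real zeros. Nonsingular points and vertices of quadric cones are ordinary.
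\item A pair $i\neq j$ is \emph{critical} if $\nabla f_i$ and $\nabla f_j$ are linearly dependent at some point of $F_i\cap F_j$.
\end{itemize}
Put
\begin{equation}\label{eq:D}
D=\max\big(\{1\}\cup\{d_i+d_j-3\mid (i,j)\text{ is critical}\}\big).
\end{equation}

\medskip
Our main result is as follows.
\begin{thm}\label{thm:main}
\leavevmode
\begin{itemize}
\item[i)] If every point of each face $F_i$ is an ordinary zero of $f_i$, then there is a sufficient set of separators of degree at most $D$.
\item[ii)] Every solid bounded by planes and quadrics has a sufficient set of linear separators.
\item[iii)] For each $d\geqslant3$ there is a solid, with faces in the nonsingular loci of surfaces of degree at most $d$, for which every sufficient set contains a polynomial of degree at least $d-1$.
\end{itemize}
\end{thm}

Thus, for faces of degree at most $d\geqslant2$ as in i), the worst-case degree of the separators lies between $d-1$ and $2d-3$. To our knowledge, neither a linear upper bound nor statement ii) was known for nonplanar edges. The intersection curves may be singular or nonreduced, and any number of faces may meet at a vertex. The surfaces may have arbitrary singularities away from the faces they carry. We do not treat a face that passes through a non-ordinary singular point of its own surface, and we do not bound the number of separators.

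The proof reduces the problem to the thin region between two surfaces. This region can be cut into the right pieces by analytic functions, and it is enough to know these functions modulo an ideal $J$ built from the adjoint ideal of the intersection curve. On the other hand, polynomials of degree $d_i+d_j-3$ realize every class modulo $J$, up to a common factor. The comparison of two moving points by the functions that change sign between them is an idea from Madden's work on the Pierce--Birkhoff conjecture \cite{Mad89}. Following such points through quadratic transforms goes back to Alvis, Johnston and Madden \cite{AJM95}.

\medskip
Section \ref{sec:pre} collects the facts we need on limits and on plane curve germs. Section \ref{sec:adj} constructs the adjoint surfaces, and Section \ref{sec:local} contains the local analysis. The upper and lower bounds are proved in Section \ref{sec:degree}. Section \ref{sec:ex} gives examples.

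\section{Preliminaries}\label{sec:pre}

\subsection{Probes}
Fix an index set with an ultrafilter $\Uc$. A \emph{probe} in a space is a family of points of that space, indexed by this set. An assertion about probes is understood to hold for a set of indices belonging to $\Uc$, and limits are taken along $\Uc$. So a probe in a compact Hausdorff space has a limit, and a real function has a well-defined sign along a probe.

\begin{lem}\label{lem:probe}
Suppose that $\Omega$ has no sufficient set of separators of degree at most $D$, where $D\geqslant1$. For a suitable $\Uc$ there are probes $a$ in $\Omega$ and $b$ in $\RR^3\setminus\Omega$ with the following properties.
\begin{itemize}
\item[i)] $p(a)p(b)>0$ whenever $p$ is one of the $f_i$ or a nonzero real polynomial of degree at most $D$.
\item[ii)] Both probes converge to the same point $o\in\partial\Omega$, and the unit vectors of $a-o$ and $b-o$ have the same limit.
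\end{itemize}
\end{lem}
\begin{proof}
Take as indices the finite sets $\Phi$ of nonzero polynomials of degree at most $D$. Let $\Uc$ contain $\{\Phi\mid p\in\Phi\}$ for each such polynomial $p$. No $\Phi$ is sufficient, so we can choose $a_\Phi\in\Omega$ and $b_\Phi\notin\Omega$ in a common cell. This gives i).

Since $\Omega$ is compact, $a$ has a limit $o$. Applying i) to the sides of small cubes centered at $o$ shows that $b\to o$, so $o\in\partial\Omega$. Linear functions vanishing at $o$ are nonzero along both probes, so the unit vectors are defined. If their limits $e,e'$ were different, then $x\mapsto\langle e-e',x-o\rangle$ would contradict i).
\end{proof}

\subsection{Sectors}
Write $\Oc=\CC\{t,y\}$, and call an element \emph{real} if its coefficients are real. Let $\delta\in\Oc$ be real and nonzero. By Puiseux's theorem there are arbitrarily small rectangles $(0,\epsilon)\times(-\eta,\eta)$ in which the zero set of $\delta$ is a finite union of disjoint graphs $y=\gamma(t)$, with $\gamma(t)\to0$ as $t\to0$. We call the components of the complement the \emph{sectors} of $\delta$.

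Consider two probes that tend to the origin in $\{t>0,\ \delta\neq0\}$. They lie in the same sector if and only if each function $y-\gamma(t)$ has the same sign along both. In particular, they lie in the same sector of a product as soon as they do so for each factor.

We say that $q\in\Oc$ \emph{dominates} an ideal $J\subset\Oc$ along a probe if $q\neq0$ along it and $g/q\to0$ for every $g\in J$.

\subsection{Infinitely near points}
Our reference here is \cite[Chapters 3 and 4]{Cas00}. Consider a sequence
$$M_k\rightarrow\dots\rightarrow M_1\rightarrow M_0=(\CC^2,0),$$
where $M_{l+1}$ is the blowup of $M_l$ at a real point $c_l$, with exceptional curve $E_l$. We assume $c_0=0$ and $c_{l+1}\in E_l$. On later surfaces, $E_l$ denotes the strict transform and $E_l^*$ the total transform. The $E_l^*$ are a basis of the exceptional divisors. They are pairwise orthogonal and have self-intersection $-1$.

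Let $B_l$ be the exceptional divisor on $M_{l+1}$ with $B_l\cdot E_l=-1$ and $B_l\cdot E_m=0$ for $m<l$. We use the same symbol for its pullback to $M_k$, which is orthogonal to all $E_m$ with $m\neq l$. Comparing intersection numbers on $M_k$ gives
\begin{equation}\label{eq:dual}
E_m=-\sum_{l<k}(E_m\cdot E_l)\,B_l .
\end{equation}

Take a real point of $E_l\subset M_{l+1}$ on no other exceptional curve, and a real smooth curve germ $\Gamma$ meeting $E_l$ transversally there. The image of $\Gamma$ in $M_0$ has a real reduced equation $q$, which we call a \emph{curvette} at that point. Since $\dv(q)$ is orthogonal to all exceptional curves, we have
\begin{equation}\label{eq:curvette}
\dv(q)=B_l+\Gamma\quad\text{on }M_{l+1}.
\end{equation}

Let $\delta_0\in\Oc$ be a reduced nonunit. Its \emph{adjoint ideal} $\cf\subset\Oc$ is the preimage of the conductor of $\Oc/(\delta_0)$ in its normalization. Let $\mu_l$ be the multiplicity at $c_l$ of the strict transform of $\delta_0=0$. The classical adjoint conditions say that
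\begin{equation}\label{eq:adjoint}
\dv(g)\geqslant\sum_{l<k}(\mu_l-1)E_l^*\quad\text{on }M_k\text{, for all nonzero }g\in\cf .
\end{equation}
We also recall that a reduced germ has only finitely many infinitely near points of multiplicity at least two.

\section{Adjoint surfaces of an intersection curve}\label{sec:adj}
In this section $f_1,f_2$ are coprime real polynomials of degrees $d_1,d_2$. They vanish at the origin $o$ with multiplicities $m_1,m_2\geqslant1$.

\subsection{The local data}
Let $X$ be the blowup of $\PP^3_\CC$ at $o$. Let $T$ be the exceptional plane and $H$ the pullback of the hyperplane class. We work in the chart
\begin{equation}\label{eq:chart}
x_1=t,\qquad x_2=ty,\qquad x_3=tz,
\end{equation}
and denote its origin by $c$. The strict transform $S_i\sim d_iH-m_iT$ of $V(f_i)$ has equation $\tilde f_i=f_i/t^{m_i}$. We assume that
\begin{equation}\label{eq:graph}
\tilde f_i=(\text{unit})\cdot\big(z-\zeta_i(t,y)\big)\quad\text{near }c,
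\end{equation}
where $\zeta_i\in\Oc$ is real and vanishes at the origin. Thus $\Oc$ is the analytic local ring of $S_1$ at $c$, and the complete intersection curve $C=S_1\cap S_2$ is defined in it by
$$\delta=\zeta_2-\zeta_1\neq0 .$$

Discard from $C$ the components contained in $T$ and the strict transforms of lines through $o$. Let $C_0$ be the union of the remaining components, with the reduced structure. It is invariant under conjugation, so it has a real reduced equation $\delta_0\in\Oc$. We take $\delta_0=1$ if $c\notin C_0$. Then
$$\delta=u\,\delta_0$$
with $u$ real, and $t$ does not divide $\delta_0$. The only strict transform of a line through $o$ that contains $c$ is $y=z=0$. Hence
\begin{equation}\label{eq:zeros}
V(\delta)\subset V(t\,y\,\delta_0).
\end{equation}

For the rest of the section assume $c\in C_0$. Let $\cf$ be the adjoint ideal of $\delta_0$ and set
\begin{equation}\label{eq:J}
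J=t\,\cf+(\delta_0).
\end{equation}

\subsection{Interpolation modulo $J$}
Since $K_X=-4H+2T$, the divisor $L=K_X+S_1+S_2+H$ has class
$$(d_1+d_2-3)H-mT,\qquad m=m_1+m_2-2 .$$
Its sections are the polynomials $p$ of degree at most $d_1+d_2-3$ with multiplicity at least $m$ at $o$. In the chart, such a section is represented by $\tilde p=p/t^m$. By adjunction, $L|_C\simeq\omega_C(H)$.

\begin{lem}\label{lem:lift}
The restriction $H^0(X,L)\rightarrow H^0(C,L|_C)$ is surjective.
\end{lem}
\begin{proof}
The Koszul complex of $S_1,S_2$ gives the exact sequence
$$0\rightarrow\Oc_X(K_X+H)\rightarrow\bigoplus_{i=1}^2\Oc_X(K_X+H+S_i)\rightarrow\mathcal I_C(L)\rightarrow0 .$$
The system $|H-T|$ is base point free, as it defines the projection from $o$. Hence $H$ and $H+S_i\sim(d_i-m_i+1)H+m_i(H-T)$ are nef and big. By the Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{Laz04}, $K_X$ plus a nef and big divisor has no higher cohomology. Therefore $H^1(X,\mathcal I_C(L))=0$.
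\end{proof}

\begin{thm}\label{thm:interp}
For every real $q\in\Oc$ there is a real polynomial $p=t^m\tilde p$ of degree at most $d_1+d_2-3$, with $\tilde p$ regular at $c$, such that
$$\tilde p\big(t,y,\zeta_1(t,y)\big)\in u\cdot(q+J).$$
\end{thm}
\begin{proof}
Let $\nu:\widetilde C\rightarrow C_0$ be the normalization. Duality for finite morphisms gives inclusions
$$\nu_*\omega_{\widetilde C}=\mathcal Hom(\nu_*\Oc_{\widetilde C},\omega_{C_0})\ \subset\ \omega_{C_0}=\mathcal Hom(\Oc_{C_0},\omega_C)\ \subset\ \omega_C .$$
Twist them by $H$, and use the chart to identify the analytic stalk of $L|_C$ at $c$ with $\Oc/(\delta)$. The stalk of $\omega_{C_0}(H)$ is the annihilator of $\delta_0$, namely $u\Oc/(\delta)$. It is free over $\Oc/(\delta_0)$, so the stalk of $\nu_*\omega_{\widetilde C}(H)$ is $u\cf/(\delta)$.

No component of $C_0$ lies in $T$. Thus $\Fc=\nu_*\omega_{\widetilde C}(H-T)$ is a subsheaf of finite colength in $\omega_{C_0}(H)$, and the quotient has stalk $u\Oc/uJ$ at $c$. The only curves contracted by the projection from $o$ are the strict transforms of lines through $o$, and these were discarded. So $H-T$ has positive degree on every component of $\widetilde C$, and Serre duality gives $H^1(\Fc)=0$. It follows that
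$$H^0(\omega_{C_0}(H))\longrightarrow u\Oc/uJ$$
is surjective. Choose a section that maps to $uq$, and lift it to a polynomial by Lemma \ref{lem:lift}. The real part of this polynomial has the required property, because $u,q,\zeta_1$ are real and $J$ is invariant under conjugation.
\end{proof}

The congruence holds on $S_1$, but it controls the sign of $p$ in the whole region between the two surfaces.

\begin{cor}\label{cor:sign}
Let $a,b$ be probes that tend to $c$ in $\{t>0,\ \zeta_1<z<\zeta_2\}$, and let $\alpha,\beta$ be their projections to the $(t,y)$-plane. Suppose that $p(a)p(b)>0$ for every nonzero real polynomial $p$ of degree at most $d_1+d_2-3$. Then:
\begin{itemize}
\item[i)] $\delta_0(\alpha)\delta_0(\beta)>0$.
\item[ii)] $q(\alpha)q(\beta)>0$ for every real $q$ that dominates $J$ along both $\alpha$ and $\beta$.
\end{itemize}
\end{cor}
\begin{proof}
Along both probes $u\delta_0=\delta>0$. Let $q$ be as in ii), and take $p$ from Theorem \ref{thm:interp}. Since $|z-\zeta_1|<|u\delta_0|$, there is $g\in J$ such that
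$$\tilde p=u\cdot\big(q+g+O(|\delta_0|)\big)=uq\,(1+o(1))$$
along $a$ and along $b$. So $p\neq0$, and $uq$ has the same sign along $\alpha$ and $\beta$. The ideal $J$ is proper, so this applies to $q=1$. Hence $u$ has the same sign along both probes, and i) and ii) follow.
\end{proof}

\section{Local properties of the adjoint ideal}\label{sec:local}
We now show that the signs in Corollary \ref{cor:sign} determine a sector. Let $\delta_0\in\Oc$ be any real reduced nonunit not divisible by $t$, and define $J$ by \eqref{eq:J}. We keep the notation for blowups from Section \ref{sec:pre}.

\begin{lem}\label{lem:dom}
Suppose $k\geqslant1$ and $\mu_0,\dots,\mu_{k-1}\geqslant2$. For every nonzero $g\in J$ and every $l<k$, we have
$$\dv(g)\geqslant B_l+E_0^*\quad\text{on }M_k.$$
In particular, suppose a probe in $\{t>0\}$ converges to a point of the exceptional locus of $M_k$, and $\dv(q)=B_l$ near that point. Then $q$ dominates $J$ along the probe.
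\end{lem}
\begin{proof}
Put $A=\sum_{i<k}(\mu_i-1)E_i^*$. We have $\dv(t)\geqslant E_0^*$ and $\dv(\delta_0)\geqslant\sum_{i<k}\mu_iE_i^*$. Together with \eqref{eq:adjoint}, this gives $\dv(g)\geqslant A+E_0^*$. It remains to prove $A\geqslant B_l$.

Write $B_l=\sum_{i\leqslant l}\nu_iE_i^*$. On $M_{l+1}$, let $C'$ be the strict transform of $\delta_0=0$ and put
$$G=\sum_{i\leqslant l}\mu_iE_i^*-2B_l=\dv(\delta_0)-C'-2B_l .$$
Then $G\cdot E_j=-C'\cdot E_j\leqslant0$ for $j<l$, and $G\cdot E_l=2-\mu_l\leqslant0$. Each $E_i^*$ is an effective exceptional divisor, so $\mu_i-2\nu_i=-G\cdot E_i^*\geqslant0$. Hence $\nu_i\leqslant\mu_i/2\leqslant\mu_i-1$, as required. The last assertion holds because $E_0^*$ contains every exceptional curve.
\end{proof}

\begin{thm}\label{thm:sector}
Let $\alpha,\beta$ be probes that tend to the origin in $\{t>0\}$ and satisfy conclusions \textup{i)} and \textup{ii)} of Corollary \ref{cor:sign}. Then they lie in the same sector of $\delta_0$.
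\end{thm}
\begin{proof}
The probes avoid the origin, so they lift to every $M_l$ and have real limits there.

\smallskip
\emph{Step 1: the limits agree until the curve is resolved.} Suppose that the two probes have common limits $c_0,\dots,c_l$ on $M_0,\dots,M_l$, with $\mu_0,\dots,\mu_l\geqslant2$. Their limits on $M_{l+1}$ lie on $E_l$. Choose curvettes $q_1,q_2$ at two distinct points of $E_l$, both different from these limits. By \eqref{eq:curvette}, $q_1/q_2$ is regular at the limits and restricts to a real coordinate on $E_l\simeq\PP^1$.

If the limits were different, we could take $\lambda\in\RR$ strictly between their coordinates. Both $q_2$ and $q_1-\lambda q_2$ would have divisor $B_l$ near each limit, so they would dominate $J$ along both probes by Lemma \ref{lem:dom}. But their quotient would have opposite signs along $\alpha$ and $\beta$, contrary to ii). Hence there is a common limit $c_{l+1}$.

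Since $\delta_0$ is reduced, this process ends at a common limit $c_k\in M_k$, with $k\geqslant0$, such that $\mu_k\leqslant1$ and $\mu_l\geqslant2$ for $l<k$.

\smallskip
\emph{Step 2: the probes lie in the same quadrant.} Let $N\subset M_k$ be the preimage of $t=0$, a normal crossing curve. In a small real neighborhood of $c_k$, its complement consists of two half-discs or four quadrants. These are distinguished by the signs of real local equations of the components of $N$.

For $l<k$, choose a curvette $r_l$ at a point of $E_l$ other than $c_{l+1}$. Near $c_k$ we have $\dv(r_l)=B_l$. By Lemma \ref{lem:dom} and ii), $r_l$ has the same sign along both probes. By \eqref{eq:dual}, each exceptional curve through $c_k$ has a local equation that is a Laurent monomial in the $r_l$. If the strict transform of $t=0$ passes through $c_k$, then $t$ times such a monomial is a local equation for it. As $t>0$, the probes lie in the same half-disc or quadrant $Q$.

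We may take $Q$ so small that its image lies in the rectangle defining the sectors. It now suffices to show that the probes lie in one component of $Q\setminus V(\delta_0)$.

\smallskip
\emph{Step 3: the remaining branch.} If $\mu_k=0$, there is nothing to prove. If $\mu_k=1$, the strict transform of the curve is a smooth real arc through $c_k$, not contained in $N$. After shrinking $Q$, each of its two halves lies in $Q$ or misses $Q$. If neither lies in $Q$, we are done. If exactly one does, it cuts $Q$ into two components on which $\delta_0$ has opposite signs, and i) finishes the proof.

Suppose that both halves lie in $Q$. Their tangent directions are opposite, so $Q$ is a half-disc $\{v>0\}$ and the arc is tangent to $N=\{v=0\}$. If $k=0$, put $v=t$ and $w=q=y$. If $k\geqslant1$, then $N=E_{k-1}$ near $c_k$; let $q$ be a curvette at $c_k$ and put $w=q/r_{k-1}$. In either case $(w,v)$ are local coordinates, and the arc is a graph $v=\phi(w)$ with $\phi(w)=O(w^2)$. The three components of $Q\setminus V(\delta_0)$ are
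$$\{v>\phi(w)\},\qquad\{0<v<\phi(w),\ w>0\},\qquad\{0<v<\phi(w),\ w<0\}.$$
The sign of $\delta_0$ distinguishes the first from the other two. So we may assume that $0<v<\phi(w)$ along both probes, which gives $v=O(w^2)$.

We claim that $q$ dominates $J$. If $k=0$, then $J=(t,\delta_0)$, and both generators are $O(y^2)$ along the probes. If $k\geqslant1$, Lemma \ref{lem:dom} gives $g=O(|v\,r_{k-1}|)=O(|wq|)$ for $g\in J$. This proves the claim. By ii), $q$ has the same sign along both probes, and therefore so does $w$.
\end{proof}

\section{Degrees of separators}\label{sec:degree}

\subsection{The upper bound}
After one blowup, all faces through a point become graphs over a common plane. This lets us treat them two at a time.

\begin{thm}\label{thm:upper}
If every point of each face $F_i$ is an ordinary zero of $f_i$, then $\Omega$ has a sufficient set of separators whose degrees are at most the number $D$ in \eqref{eq:D}.
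\end{thm}
\begin{proof}
Suppose not, and take $a,b,o$ from Lemma \ref{lem:probe}. Choose affine coordinates with origin $o$ in which the common limit direction is the positive $x_1$-axis. In the chart \eqref{eq:chart}, both probes tend to $c$ and satisfy $t>0$.

Let $I$ be the set of indices $i$ with $o\in F_i$ and $\tilde f_i(c)=0$. The faces are closed, so near $c$ the set $\partial\Omega\cap\{t>0\}$ lies in $\bigcup_{i\in I}V(\tilde f_i)$. The polynomial $\tilde f_i(0,y,z)$ is the dehomogenized lowest-degree form of $f_i$. Since $o$ is ordinary, Euler's identity shows that $\partial_y\tilde f_i$ and $\partial_z\tilde f_i$ do not both vanish at $c$ for $i\in I$. After a general real linear change of $x_2,x_3$, equation \eqref{eq:graph} therefore holds for all $i\in I$.

Each $f_i$ has the same strict sign along $a$ and $b$. So there is a partition $I=I^-\cup I^+$ such that both probes satisfy
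$$z>\zeta_i\quad(i\in I^-),\qquad z<\zeta_j\quad(j\in I^+).$$
Let $\alpha,\beta$ be their projections to the $(t,y)$-plane. We claim that for $i\in I^-$ and $j\in I^+$ they lie in the same sector of $\delta=\zeta_j-\zeta_i$. Note that $\delta>0$ along both.

If $(i,j)$ is not critical, the two surfaces have distinct tangent planes at $o$, so $\partial_y\delta(0,0)\neq0$. Then $\delta$ is positive on exactly one sector, and the claim holds.

If $(i,j)$ is critical, then $d_i+d_j-3\leqslant D$, and we apply Section \ref{sec:adj} to $f_i,f_j$. The probes lie in the same sector of $y$, because $ty=x_2$ is a linear polynomial. They also lie in the same sector of $\delta_0$. This is trivial if $\delta_0=1$, and otherwise it follows from Corollary \ref{cor:sign} and Theorem \ref{thm:sector}. Now \eqref{eq:zeros} proves the claim.

Consequently $\alpha,\beta$ lie in one sector $\Sigma$ of $\prod_{i\in I^-,\,j\in I^+}(\zeta_j-\zeta_i)$, and every factor is positive on $\Sigma$. Fix a small $\kappa>0$, and shrink the rectangle so that all $|\zeta_i|<\kappa$ on it. The open set
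$$\big\{(t,y,z)\mid (t,y)\in\Sigma,\ |z|<\kappa,\ z>\zeta_i\ (i\in I^-),\ z<\zeta_j\ (j\in I^+)\big\}$$
projects onto $\Sigma$, and its fibers are intervals. So it is connected. It misses $\partial\Omega$, yet it contains points $a\in\Omega$ and $b\notin\Omega$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:quadric}
If $\partial\Omega$ lies in a finite union of planes and quadrics, then $\Omega$ has a sufficient set of linear separators.
\end{cor}
\begin{proof}
Replace the equations by their distinct irreducible real factors. Any new factor is linear, so it is allowed as a separator.

We may discard the factors whose real zero sets have dimension at most one. Indeed, take an open ball that misses the other zero sets. Removing the small zero sets leaves a dense connected subset of the ball that avoids $\partial\Omega$. Since $\Omega$ is the closure of its interior, the whole ball avoids $\partial\Omega$.

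Each remaining quadric has projective rank at least three. Its only possible singular point is the vertex of a cone, where the lowest-degree form is nondegenerate. So all zeros are ordinary, and Theorem \ref{thm:upper} applies with $F_i=\partial\Omega\cap V(f_i)$ and $D=1$.
\end{proof}

\begin{rmk}
Suppose the data have real algebraic coefficients. For fixed $r$, the existence of a sufficient set of $r$ separators of degree at most $D$ is a first-order statement over the real algebraic numbers. It can be decided, and a solution can be computed when there is one \cite{BPR06}. By Theorem \ref{thm:upper}, trying $r=0,1,2,\dots$ terminates. We make no claim about the efficiency of this procedure.
\end{rmk}

\subsection{The lower bound}
We use the classical contact between symmetric determinantal surfaces; see \cite{Cat81}.

\begin{prop}\label{prop:lower}
For $d\geqslant3$ there is a solid bounded by planes and by nonsingular parts of two surfaces, of degrees $d-1$ and $d$, that has no sufficient set of separators of degree at most $d-2$.
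\end{prop}
\begin{proof}
Let $P$ be the generic symmetric $d\times d$ matrix and put $f_2=\det P$. Let $f_1,g,e$ be the principal minors obtained by deleting the index $d$, the index $d-1$, and both indices, respectively. Let $h$ be the minor obtained by deleting row $d$ and column $d-1$. The Desnanot--Jacobi identity reads
\begin{equation}\label{eq:jacobi}
e\,f_2=g\,f_1-h^2 .
\end{equation}

The matrix $P'$ formed by the first $d-1$ rows is $1$-generic, which means that $\xi^{\mathsf T}P'\xi'\neq0$ for all nonzero constant vectors $\xi,\xi'$. By \cite[Theorem 6.4]{Eis05}, its maximal minors generate a prime ideal of codimension two with Cohen--Macaulay quotient. Let $W$ be the projective variety it defines. Where $e\neq0$, we have $W=V(f_1,h)$. Work in the chart $P_{11}=1$. At $P_0=\mathrm{diag}(1,\dots,1,0,1)\in W$ we have $e=g=1$, and $df_1,dh$ are independent.

The real $3$-planes that meet $W$ transversally at a real point near $P_0$ form a nonempty open set in the real Grassmannian. This set is Zariski dense. By Bertini's theorem, it contains a $3$-plane on which $f_1,f_2$ are irreducible and $W$ cuts out an integral curve $\Gamma$. By the Cohen--Macaulay property, the homogeneous ideal of $\Gamma$ is generated by the restricted minors, which have degree $d-1$. So no nonzero polynomial of degree at most $d-2$ vanishes on $\Gamma$.

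Identify the real affine part of this $3$-plane with $\RR^3$. Take a small open cube $Q$ around the transversal point such that, on its closure, $e,g>0$, the differentials $df_1,dh$ are independent, and $df_2\neq0$. Put
$$G^\pm=Q\cap\{f_1>0,\ f_2<0,\ \pm h>0\},\qquad \Omega=\overline{G^+}.$$
By \eqref{eq:jacobi}, the conditions $f_1\geqslant0\geqslant f_2$ and $h=0$ force $f_1=0$. Hence $\partial\Omega$ lies in $V(f_1f_2)\cup\partial Q$. The same identity shows that both $G^+$ and $G^-$ accumulate at every point of the arc $\Gamma\cap Q$.

Given finitely many nonzero polynomials of degree at most $d-2$, choose a point of this arc at which none of them vanishes. Near that point $G^+$ and $G^-$ lie in one cell. But $G^+\subset\Omega$ and $G^-\cap\Omega=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The three parts are Theorem \ref{thm:upper}, Corollary \ref{cor:quadric} and Proposition \ref{prop:lower}.
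\end{proof}

\section{Examples}\label{sec:ex}
We begin with two quadrics that meet in a singular nonplanar curve.

\begin{ex}
Let $f_1=x_3-x_1^2$ and $f_2=x_1x_3-x_2^2$. These surfaces meet in the cuspidal quartic $(s^2,s^3,s^4)$, and the cusp is the vertex of the cone $V(f_2)$. In the chart \eqref{eq:chart},
$$\zeta_1=t,\qquad\zeta_2=y^2,\qquad\delta=\delta_0=y^2-t,\qquad u=1,\qquad J=(t,y^2).$$
The region $0<t<z<y^2$ has two components with the same signs of $f_1$ and $f_2$. This is the last case in Step 3 of Theorem \ref{thm:sector}. The classes of $1$ and $y$ form a basis of $\Oc/J$. They are realized by the linear polynomials $x_1$ and $x_2$, and $x_2$ separates the two components.
\end{ex}

The next two examples show that the bound $d_i+d_j-3$ is attained for the degrees $(2,3)$ and $(1,4)$.

\begin{ex}
Let $f_1=x_2-x_1^2$ and
$$f_2=x_3^2-2x_1x_2x_3+x_2^3=(x_3-x_1x_2)^2+x_2^2f_1 .$$
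Near $(1,1,1)$ the two surfaces are nonsingular and tangent along the twisted cubic $(s,s^2,s^3)$. In a small cube around this point, the region $f_1<0<f_2$ splits into two parts according to the sign of $x_3-x_1x_2$. Let $\Omega$ be the closure of one part. Both parts accumulate along the cubic, so some separator must contain this curve, and planes do not suffice. Here $D=2$, and the quadric $x_3-x_1x_2$ is a sufficient separator. In the proof, its role is played by the factor $u$, which records the nonreduced structure of $C$.
\end{ex}

\begin{ex}
A single vertex can also force a high degree. For $k\geqslant2$, put
$$f_1=x_3,\qquad f_2=(x_2-x_1^k)^2-x_2^{2k}-x_3,$$
and let $\Omega$ be the closure of
$$\{0<x_1<\tfrac12,\ \ 0<x_2<\tfrac12,\ \ x_2-x_1^k>x_2^k,\ \ f_1>0,\ \ f_2>0\}.$$
It is bounded by planes and by the nonsingular surface $V(f_2)$. Let $y_\pm(s)=s^k+\cdots$ solve $y=s^k\pm2y^k$, and consider the arcs $a_\pm(s)=(s,y_\pm,y_\pm^{2k})$ for small $s>0$. Then $a_+\in\Omega$ and $a_-\notin\Omega$, while all bounding polynomials have the same signs on the two arcs.

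On either arc, $x_1^ix_2^jx_3^l$ has leading term $s^{\,i+kj+2k^2l}$. These exponents are distinct for $i+j+l<k$. So every nonzero polynomial of degree less than $k$ has the same sign on both arcs for small $s$, and a separator of degree at least $k$ is needed. For $k=2$ this equals $D$.

All edges of this solid are planar, but the curve $V(f_1,f_2)$ is singular at the origin. Planarity of the edges therefore does not guarantee linear separators when such vertices are allowed.
\end{ex}

\end{document}
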